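\documentclass[11pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{plain}
\newtheorem{theorem}[remark]{Theorem}
\newtheorem{lemma}[remark]{Lemma}

\newcommand{\bs}[1]{{\boldsymbol{#1}}}
\newcommand{\iu}{\mathrm{i}}

\begin{document}

\title{The Rescaled P\'olya urn: an elementary proof of the
chi-squared goodness of fit result}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aletti and Crimaldi proved that, in the Rescaled P\'olya urn with local
reinforcement, the empirical frequencies converge almost surely and
Pearson's statistic is asymptotically an explicit multiple of a
chi-squared variable. Their argument rests on a coupling and on the
spectral theory of compact Markov chains. We give a short,
self-contained proof of the full theorem. The urn satisfies a pair of
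scalar linear recursions: (i) summing them gives the law of large
numbers and a martingale approximation, and (ii) summing their squares
gives the quadratic variation of the martingale. All parameters and
initial compositions are treated at once, and no invariant measure is
needed.

\medskip
\noindent{\em keywords:} central limit theorem; chi-squared test;
empirical mean; martingale; P\'olya urn; reinforcement.
\end{abstract}

\section{Introduction: framework and motivation}

For independent observations with $k$ possible values, Pearson's
statistic has the limit law $\chi^2(k-1)$. Under dependence the limit
changes, and in several models it is multiplied by a constant. This
happens for certain survey designs \cite{RaoScott} and for the discrete
time series of Jacobs and Lewis \cite{JacobsLewis}. Aletti and Crimaldi
\cite{AC} obtained the same effect from a reinforcement mechanism. The
purpose of this note is to simplify the proof of their main theorem.

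\subsubsection*{``Rescaled'' P\'olya urn}

The Rescaled P\'olya (RP) urn has $k\geq2$ colors and parameters
$\alpha>0$ and $\beta\in[0,1)$. At time $n$ the weight of color $i$ is
$b_{0\,i}+B_{n\,i}$, and the next color is drawn with probability
proportional to its weight. The part $b_{0\,i}$ never changes, while
\begin{equation}\label{eq:dyn}
B_{n\,i}=\beta B_{n-1\,i}+\alpha\,\xi_{n\,i},\qquad n\geq1,
\end{equation}
where $\xi_{n\,i}$ is the indicator that the $n$-th draw has color $i$.
Thus the influence of a draw fades geometrically. Put
$|\bs{b_0}|=\sum_i b_{0\,i}$ and $p_{0\,i}=b_{0\,i}/|\bs{b_0}|$.

\subsubsection*{Goodness of fit result}

Let $O_i=\sum_{n=1}^N\xi_{n\,i}$ be the count of color $i$ in the first
$N$ draws.

\begin{theorem}[{\cite[Theorem 1.1]{AC}}]\label{th:main}
Let $\beta\in[0,1)$, let every $p_{0\,i}$ be positive, and set
\begin{equation}\label{eq:constants}
\gamma=\beta+\frac{(1-\beta)\alpha}{(1-\beta)|\bs{b_0}|+\alpha},
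\qquad
\lambda=\frac{(1-\beta)^2}{(\gamma-\beta)^2+(1-\gamma^2)}
\Big(1+\frac{2\gamma}{1-\gamma}\Big).
\end{equation}
Then $\gamma\in(\beta,1)$ and $\lambda>1$. As $N\to\infty$, we have
$O_i/N\to p_{0\,i}$ almost surely for each $i$, and
\[
\sum_{i=1}^k\frac{(O_i-Np_{0\,i})^2}{Np_{0\,i}}
\stackrel{d}{\longrightarrow}\lambda W_0,
\qquad W_0\sim\chi^2(k-1).
\]
The limit law is therefore
$\Gamma\big(\frac{k-1}{2},\frac1{2\lambda}\big)$, in the shape--rate
parametrization.
\end{theorem}

\subsubsection*{Related literature}

The only earlier proof known to us is the one in \cite{AC}. It treats
$\beta=0$ separately, as a finite Markov chain. For $\beta>0$, a coupling
reduces the problem to an urn of constant total weight, and then shows
that the predictive means form an irreducible aperiodic compact Markov
chain. The conclusion comes from an ergodic theorem and from the central
limit theorem of Guivarc'h and Hardy \cite{GH}. The sequel \cite{ACgen}
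uses martingales for variants in which the jumps of the predictive mean
tend to zero, a regime that excludes the RP urn.

The proof below uses no coupling and no Markov chain theory. Apart from
standard facts on convergence in distribution, it needs only two
classical properties of bounded martingale differences, which we prove
in a few lines in the Appendix. The point is that the square of a
function of the drawn color is again a function of the drawn color. The
law of large numbers for the colors therefore already gives the average
of the squares, and a telescoping sum converts this average into the
quadratic variation of the martingale.

Several ingredients have precedents. Martingale approximation goes back
to Gordin \cite{Gordin}, and Phillips and Solo \cite{PS} used telescoping
decompositions for both sums and sums of squares of linear processes.
The linear dynamics of the urn is in \cite{AC}. So is the idea of
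identifying the limit variance through the covariance of a single draw:
Step~2 below is a pathwise form of a computation made there under the
invariant measure. A decomposition like that of Step~1 is used in
\cite{SS} for the binary discrete Hawkes process of Seol \cite{Seol};
see also Remark~\ref{rem:c}. The proof of the martingale central limit
theorem is McLeish's \cite{McLeish}.

\subsubsection*{Structure of the paper}

Section~\ref{sec:model} fixes the notation and checks the assertions on
$\gamma$ and $\lambda$. Section~\ref{sec:prop} proves the limit theorems
for the empirical mean, and Section~\ref{sec:gof} deduces
Theorem~\ref{th:main}. The Appendix contains the martingale lemma.

\section{The ``Rescaled'' P\'olya urn model}\label{sec:model}

Bold letters denote column vectors in $\mathbb R^k$, and $\bs1$ is the
vector of ones. The initial data are deterministic, with
$b_{0\,i}\geq0$, $|\bs{b_0}|>0$ and $b_{0\,i}+B_{0\,i}>0$ for all $i$.
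Let $\mathcal F_n=\sigma(\bs{\xi_1},\dots,\bs{\xi_n})$, with
$\mathcal F_0$ trivial. The drawing rule is
\begin{equation}\label{eq:draw}
E[\bs{\xi_{n+1}}\mid\mathcal F_n]=\frac{\bs{b_0}+\bs{B_n}}{r_n},
\qquad r_n=\bs1^\top(\bs{b_0}+\bs{B_n}).
\end{equation}
Adding \eqref{eq:dyn} over the colors and iterating gives
$r_n=r+\beta^n(r_0-r)$, where $r=|\bs{b_0}|+\alpha/(1-\beta)$ and
$0^0=1$. In particular $r_n\geq\min(r_0,r)>0$. With $a=\alpha/r$, it
follows that
\begin{equation}\label{eq:a}
\gamma=\beta+a,\qquad 0<a<1-\beta,\qquad
\sum_{n\geq0}\Big|\frac{\alpha}{r_n}-a\Big|<\infty.
\end{equation}
Hence $\gamma\in(\beta,1)$. Define
\[
c_1=1+\frac{a}{1-\gamma}=\frac{1-\beta}{1-\gamma},
\qquad
c_2=1+\frac{a^2}{1-\gamma^2}.
\]
Then \eqref{eq:constants} reads $\lambda=c_1^2/c_2$, and $\lambda>1$
because $c_1^2>1+a^2/(1-\gamma)^2\geq c_2$.

\section{Properties of the empirical mean}\label{sec:prop}

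Write $\bs{\overline\xi_N}=N^{-1}\sum_{n=1}^N\bs{\xi_n}$, so that
$\overline\xi_{N\,i}=O_i/N$, and let
$V=\mathrm{diag}(\bs{p_0})-\bs{p_0}\bs{p_0}^\top$.

\begin{theorem}\label{th:clt}
For every $\beta\in[0,1)$,
\[
\bs{\overline\xi_N}\stackrel{a.s.}{\longrightarrow}\bs{p_0}
\qquad\text{and}\qquad
\sqrt N\,(\bs{\overline\xi_N}-\bs{p_0})
\stackrel{d}{\longrightarrow}\mathcal N(\bs0,\lambda V).
\]
\end{theorem}

\begin{proof}
By the Cram\'er--Wold device, it suffices to study
$\bs t^\top(\bs{\overline\xi_N}-\bs{p_0})$ for a fixed
$\bs t\in\mathbb R^k$. Adding a multiple of $\bs1$ to $\bs t$ changes
neither this quantity nor $\sigma^2=\bs t^\top V\bs t$. We may thus
assume $\bs t^\top\bs{p_0}=0$, so that $\bs t^\top\bs{b_0}=0$ and
$\sigma^2=\sum_i t_i^2p_{0\,i}$. Set
\[
x_n=\bs t^\top\bs{\xi_n},\qquad
y_n=\bs t^\top\bs{B_n}/\alpha,\qquad
d_n=x_n-E[x_n\mid\mathcal F_{n-1}].
\]
By \eqref{eq:dyn} and \eqref{eq:draw}, we have $y_n=\beta y_{n-1}+x_n$
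and $E[x_n\mid\mathcal F_{n-1}]=(\alpha/r_{n-1})\,y_{n-1}$. Therefore,
with $\varepsilon_n=(\alpha/r_{n-1}-a)\,y_{n-1}$,
\begin{equation}\label{eq:pair}
x_n=a\,y_{n-1}+d_n+\varepsilon_n,
\qquad
y_n=\gamma\,y_{n-1}+d_n+\varepsilon_n.
\end{equation}
The sequences $(x_n)$ and $(d_n)$ are bounded by a constant, and so is
$(y_n)$, since $\beta<1$. By \eqref{eq:a}, so is
$\sum_{n\geq1}|\varepsilon_n|$. In what follows, $\sum$ stands for
$\sum_{n=1}^N$.

\medskip
\noindent{\bf Step 1: summing the recursions.}
Since $\sum y_n=\sum y_{n-1}+O(1)$, summing \eqref{eq:pair} gives
\[
\sum x_n=a\sum y_{n-1}+\sum d_n+O(1),
\qquad
(1-\gamma)\sum y_{n-1}=\sum d_n+O(1).
\]
Hence
\begin{equation}\label{eq:first}
N\,\bs t^\top(\bs{\overline\xi_N}-\bs{p_0})=\sum x_n=c_1\sum d_n+O(1).
\end{equation}
The right-hand side is almost surely $o(N)$, by
Lemma~\ref{lem:mart}(i). As $\bs t$ was arbitrary,
$\bs{\overline\xi_N}\to\bs{p_0}$ almost surely.

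\medskip
\noindent{\bf Step 2: summing their squares.}
Square each equation in \eqref{eq:pair} and sum. The terms containing
$\varepsilon_n$ contribute $O(1)$. The products $y_{n-1}d_n$ are bounded
martingale differences, so they contribute $o(N)$ almost surely, by
Lemma~\ref{lem:mart}(i). Since $\sum y_n^2=\sum y_{n-1}^2+O(1)$, we get,
almost surely,
\[
\sum x_n^2=a^2\sum y_{n-1}^2+\sum d_n^2+o(N),
\qquad
(1-\gamma^2)\sum y_{n-1}^2=\sum d_n^2+o(N).
\]
Hence
\begin{equation}\label{eq:second}
\sum x_n^2=c_2\sum d_n^2+o(N).
\end{equation}
Now $x_n^2=t_i^2$ when the $n$-th draw has color $i$. By Step~1,
\[
\frac1N\sum x_n^2=\sum_{i=1}^k t_i^2\,\overline\xi_{N\,i}
\stackrel{a.s.}{\longrightarrow}\sigma^2,
\]
and so $N^{-1}\sum d_n^2\to\sigma^2/c_2$ almost surely.
Lemma~\ref{lem:mart}(ii) and \eqref{eq:first} now yield
\[
\sqrt N\,\bs t^\top(\bs{\overline\xi_N}-\bs{p_0})
\stackrel{d}{\longrightarrow}
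\mathcal N\big(0,\,c_1^2\sigma^2/c_2\big)
=\mathcal N\big(0,\,\lambda\,\bs t^\top V\bs t\big).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:c}
By \eqref{eq:pair}, an innovation enters the present and future values
of $(x_n)$ with weights $1,a,a\gamma,a\gamma^2,\dots$. The constant
$c_1$ is the sum of these weights, and $c_2$ is the sum of their
squares. The variance formula for discrete Hawkes processes quoted in
\cite[Section~2]{SS} from \cite{Seol} would give $c_1^2$ in place of
$\lambda$, so it cannot replace Step~2. For $\beta=0$, the value
$c_1^2/c_2=(1+\gamma)/(1-\gamma)$ agrees with the familiar one for a
two-state Markov chain with second eigenvalue $\gamma$.
\end{remark}

\section{Proof of the goodness of fit result
(Theorem~\ref{th:main})}\label{sec:gof}

The assertions on $\gamma$ and $\lambda$ were checked in
Section~\ref{sec:model}, and the almost sure convergence is part of
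Theorem~\ref{th:clt}. Pearson's statistic is the squared Euclidean norm
of
\[
\bs{Z_N}=\mathrm{diag}(\bs{p_0})^{-1/2}\,
\sqrt N\,(\bs{\overline\xi_N}-\bs{p_0}).
\]
By Theorem~\ref{th:clt}, $\bs{Z_N}$ converges in distribution to
$\mathcal N\big(\bs0,\lambda(\mathrm{Id}-\bs q\bs q^\top)\big)$, where
$q_i=\sqrt{p_{0\,i}}$. Since $\bs q$ is a unit vector,
$\mathrm{Id}-\bs q\bs q^\top$ is an orthogonal projection of rank $k-1$.
By the continuous mapping theorem,
$\|\bs{Z_N}\|^2\stackrel{d}{\longrightarrow}\lambda W_0$ with
$W_0\sim\chi^2(k-1)=\Gamma\big(\frac{k-1}2,\frac12\big)$. Multiplication
by $\lambda$ turns the rate $\frac12$ into $\frac1{2\lambda}$. \qed

\appendix

\section{Limit theorems for bounded martingale differences}

Both statements below are classical. We include their proofs to keep the
note self-contained.

\begin{lemma}\label{lem:mart}
Let $(d_n)_{n\geq1}$ be real martingale differences with $|d_n|\leq C$
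for a constant $C$, and let $M_N=\sum_{n=1}^Nd_n$.
\begin{itemize}
\item[(i)] $M_N/N\to0$ almost surely.
\item[(ii)] If $N^{-1}\sum_{n=1}^Nd_n^2$ converges almost surely to a
constant $v\geq0$, then
$M_N/\sqrt N\stackrel{d}{\longrightarrow}\mathcal N(0,v)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By orthogonality, $E[M_N^2]\leq C^2N$. Thus
$\sum_{m\geq1}(M_{m^2}/m^2)^2$ has finite mean, and $M_{m^2}/m^2\to0$
almost surely. The claim follows because $|M_N-M_{m^2}|\leq2Cm$ for
$m^2\leq N<(m+1)^2$.

(ii) Fix $u\in\mathbb R$ and let
$T_N=\prod_{n=1}^N(1+\iu u d_n/\sqrt N)$. Successive conditioning gives
$E[T_N]=1$, and $|T_N|^2\leq(1+u^2C^2/N)^N\leq e^{u^2C^2}$. Since
$1+\iu z=\exp\big(\iu z+z^2/2+O(|z|^3)\big)$ as $z\to0$,
\[
T_N=\exp\Big(\frac{\iu uM_N}{\sqrt N}
+\frac{u^2}{2N}\sum_{n=1}^Nd_n^2+O(N^{-1/2})\Big).
\]
Hence $e^{\iu uM_N/\sqrt N}-e^{-u^2v/2}\,T_N$ tends to $0$ almost
surely, and it is bounded by a constant. By dominated convergence,
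$E[e^{\iu uM_N/\sqrt N}]\to e^{-u^2v/2}$. L\'evy's continuity theorem
completes the proof.
\end{proof}

\end{document}
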